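\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\bD{\mathbf{D}}
\def\fc{\mathfrak{c}}
\def\ch{\operatorname{ch}}
\def\id{\operatorname{id}}
\def\Ind{\operatorname{Ind}}
\def\Pic{\operatorname{Pic}}
\def\SW{\operatorname{SW}}

\begin{document}

\title[Connected sums with $b_1>0$]
{Bauer-Furuta invariants of connected sums of 4-manifolds with $b_1>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give necessary conditions, in terms of cup products, for a connected sum $X$ of almost complex 4-manifolds with arbitrary first Betti numbers to have a non-zero Bauer-Furuta invariant over the Picard torus. The conditions are sufficient when $b^+(X)\geq b_1(X)+2$. As a consequence, we will disprove a conjecture of Xu on connected sums with the 4-torus. We will also prove a nilpotence theorem for the invariant which needs no assumption on $b_1$.
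\end{abstract}

\maketitle

\section{Main statements}

Let $X$ be a closed, connected, oriented 4-manifold with a spin-c structure $\fc$. Bauer and Furuta \cite{BF} refined the Seiberg-Witten invariant $\SW(X,\fc)$ to a stable cohomotopy class $\Psi_{X,\fc}$. Unlike $\SW$, this class can survive connected sums. Bauer \cite{Bauer} proved that it is multiplicative, and computed it for connected sums of almost complex 4-manifolds with $b_1=0$. Ishida and LeBrun \cite{IL} applied his result to Yamabe invariants and Einstein metrics. Furuta, Kametani and Minami \cite{FKM} showed that if $b_1(X)=0$ and $b^+(X)>0$, the invariant of a connected sum of sufficiently many copies of $X$ is zero.

Less is known when $b_1>0$. In this case the group containing $\Psi_{X,\fc}$ depends on the family of Dirac operators over the Picard torus $\Pic(X)=H^1(X;\R)/H^1(X;\Z)$. Xu \cite{Xu} proved a non-vanishing theorem for the sum of one manifold with $T^4$, and made the following conjecture (\cite[Conjecture 24]{Xu}, as stated in \cite{IS}).

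\begin{quote}
Suppose that each $X_i$ is either $T^4$ or an almost complex 4-manifold with $b_1=0$, $b^+\equiv 3 \bmod 4$ and odd Seiberg-Witten invariant. Then $X_1\#\cdots\#X_\ell\#T^4$ has a non-trivial invariant for $\ell=2,3$.
\end{quote}

\noindent
Ishida and Sasahira \cite{IS} asked for the analogue of Bauer's theorem when $b_1>0$. They found sufficient conditions for non-vanishing for two and three summands, and so proved the conjecture for $\ell=2$. Their theorem does not cover four summands, and does not say whether the conditions are necessary. In this paper we will answer both questions.

Our approach resembles Sasahira's construction \cite{Sasahira} of Floer homotopy types for 3-manifolds $Y$ with $b_1(Y)>0$. There the Picard torus is cut into pieces, the Dirac family is trivialized by a spectral section \cite{MP}, and the pieces are assembled by iterated mapping cones. The trivialization is obstructed by the triple cup product $q_Y$. A similar obstruction appears for a closed 4-manifold, but we will compute the effect of the obstruction instead of assuming that it vanishes. We trivialize the Dirac family on a subtorus away from the top cell. The cup product then gives an attaching map of that cell, and this map can kill the invariant.

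To state the results, put
\[
   k(\fc)=\frac{c_1(\fc)^2-\sigma(X)}{8},\qquad
   d(\fc)=2k(\fc)+b_1(X)-b^+(X)-1 .
\]
These are the index of the Dirac operator and the virtual dimension of the moduli space. If $\fc$ comes from an almost complex structure, then $d(\fc)=0$. Define
\begin{align*}
  c_{\fc}&:\Lambda^2H^1(X;\Z)\rightarrow\Z, &
  \alpha_1\wedge\alpha_2&\mapsto \tfrac12\left<c_1(\fc)\cup\alpha_1\cup\alpha_2,[X]\right>,\\
  q_X&:\Lambda^4H^1(X;\Z)\rightarrow\Z, &
  \alpha_1\wedge\dots\wedge\alpha_4&\mapsto\left<\alpha_1\cup\dots\cup\alpha_4,[X]\right>.
\end{align*}
If $Y\subset X$ is a hypersurface dual to $\alpha_1$, the last number is, up to sign, the value of $q_Y$ on the restrictions of $\alpha_2,\alpha_3,\alpha_4$.

\begin{thm}\label{thm main}
Let $n\geq 2$. For $i=1,\dots,n$, let $X_i$ be a closed, connected, oriented 4-manifold with $b^+(X_i)\geq2$ and let $\fc_i$ be a spin-c structure on $X_i$ with $d(\fc_i)=0$. Put $X=X_1\#\cdots\#X_n$ and $\fc=\fc_1\#\cdots\#\fc_n$. Consider the following conditions.
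\begin{enumerate}
\item[(A)] For every $i$, $\SW(X_i,\fc_i)$ is odd, $k(\fc_i)$ is even and $c_{\fc_i}\equiv0\bmod2$.
\item[(B)] $\sum_i k(\fc_i)\equiv0\bmod 8$, and $c_{\fc_i}\equiv0$, $q_{X_i}\equiv0\bmod8$ for every $i$.
\end{enumerate}
If $\Psi_{X,\fc}\neq0$, then either $n\leq3$ and {\rm(A)} holds, or $n=4$ and both {\rm(A)} and {\rm(B)} hold. The converse is true if $b^+(X)\geq b_1(X)+2$.
\end{thm}

Condition (A) is that of \cite[Theorem A]{IS}, so the non-vanishing for $n\leq3$ is not new. The inequality $b^+\geq b_1+2$ is the one under which $\SW$ is recovered from $\Psi$ in \cite{BF}. When $n=4$ and (B) holds, it says that $\sum_ik(\fc_i)>0$. We use the cohomotopy group of \cite{BF}, and we do not settle the converse for this group when $b^+\leq b_1+1$. The paper \cite{IS} uses a variant from \cite{Bauer survey}. The difference concerns the $U(1)$-fixed points, which play no role when $b^+\geq b_1+2$.

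Since $q_{T^4}$ takes the value $1$, we obtain:

\begin{cor}\label{cor Xu}
Xu's conjecture for $\ell=3$ is false. For every choice of $X_1,X_2,X_3$ in the conjecture, the invariant of $X_1\#X_2\#X_3\#T^4$ is zero for the sum of the almost complex spin-c structures.
\end{cor}

For symplectic summands, Theorem \ref{thm main} covers all spin-c structures.

\begin{thm}\label{thm symp}
Let $X_1,\dots,X_n$ be closed symplectic 4-manifolds with $b^+\geq2$. Then $\Psi_{X_1\#\cdots\#X_n,\fc_1\#\cdots\#\fc_n}=0$ unless $d(\fc_i)=0$ for all $i$. Suppose moreover that $n\geq5$, or that $n=4$ and $q_{X_i}\not\equiv0\bmod 8$ for some $i$. Then for any closed, connected, oriented 4-manifold $Z$, the invariant of $X_1\#\cdots\#X_n\#Z$ is zero for every spin-c structure.
\end{thm}

For example, let $E(m)$ be the simply connected elliptic surface without multiple fibers with $\chi(\mathcal O)=m$. The manifold $E(2)\#E(2)\#E(4)\#T^4$ is a counterexample to Xu's conjecture in the strongest sense: all of its invariants are zero. It has $b^+=16$ and $b_1=4$. The indices $k(\fc_i)$ add up to $8$, so it is $q_{T^4}$ alone that causes the vanishing.

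Without an assumption on $d(\fc_i)$ we have the following. It removes the hypothesis $b_1=0$ from the theorem of \cite{FKM}, and the bound is independent of the manifolds.

\begin{thm}\label{thm nil}
For each $D\geq0$ there is an integer $N(D)$ with the following property. If $n\geq N(D)$ and $(X_i,\fc_i)$ satisfy $b^+(X_i)>0$ and $d(\fc_i)\leq D$ for $i=1,\dots,n$, then $\Psi_{X_1\#\cdots\#X_n,\fc_1\#\cdots\#\fc_n}=0$.

In particular, if $b^+(X)>0$ and $n$ is large, the invariant of the connected sum of $n$ copies of $X$ is zero for every spin-c structure.
\end{thm}

The non-vanishing part of Theorem \ref{thm main} gives new values of the Yamabe invariant $\mathcal Y$.

\begin{cor}\label{cor Yamabe}
Let $X_1,\dots,X_4$ be minimal K\"ahler surfaces with $b^+\geq2$ whose canonical spin-c structures satisfy {\rm(A)} and {\rm(B)}. If $\sum_ic_1^2(X_i)>0$, then
\[
   \mathcal Y(X_1\#X_2\#X_3\#X_4)=-4\pi\sqrt{2\textstyle\sum_ic_1^2(X_i)}.
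\]
\end{cor}

\begin{rem}\label{rem Bauer}
If $b_1(X)=0$ and $n=4$, then $b^+(X)=2\sum_ik(\fc_i)-4$, and (B) means that $b^+(X)\equiv12\bmod16$. The condition given in \cite{Bauer} and repeated in \cite{IL,IS} is $b^+(X)\equiv4\bmod8$. By Theorem \ref{thm main}, this weaker congruence is not sufficient. For instance, $E(2)\#E(2)\#E(2)\#E(6)$ has $b^+=20$ and its invariant is zero. See Remark \ref{rem twelve} for the null-bordism.
\end{rem}

Several ingredients come from earlier work. The appearance of powers of the Hopf map in connected sums is due to Bauer \cite{Bauer}. Detecting its first two powers by spin bordism is the method of \cite{Sasahira spin,IS}. The quadruple cup product was used in Seiberg-Witten theory by Ruberman and Strle \cite{RS} and by Furuta and Kametani \cite{FK}.

\section{Transfer, mapping cone and smash product}

This section is purely topological. We write $\pi_*^s$ for the stable homotopy groups of spheres, identified with framed bordism, and $\eta\in\pi_1^s$ for the Hopf map.

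\subsection{Transfer}

Let $P$ be a torus of dimension $b$, let $I\in K(P)$ have rank $k$, and let $w\geq0$. Write $I=[E]-[\C^m]$ with a complex vector bundle $E$. For $j,l\geq0$ put
\[
    V=E\oplus\C^j\oplus\R^l,\qquad W=\C^{m+j}\oplus\R^{l+w}.
\]
Here $V$ is the total space of a bundle over $P$ and $W$ is a vector space. The group $U(1)$ acts by multiplication on the complex summands. Define
\[
    \pi^w_{U(1)}(P;I)=\lim_{j,l\rightarrow\infty}[V^+,W^+]^{U(1)},
    \qquad d=b+2k-w-1,
\]
where $+$ stands for the one point compactification.

Put $B=P\times\CP^\infty$. Let $L$ be the line bundle on $\CP^\infty=BU(1)$ associated with the representation $\C$, and put
\[
      u=c_1(L),\qquad \xi=I\otimes L\in K(B).
\]

\begin{dfn}
A $\xi$-structure on a compact manifold $M$ is a map $g:M\rightarrow B$ together with a stable isomorphism of real bundles between $TM$ and $g^*\xi$, where we disregard ranks. We denote by $\Omega_*(\xi)$ the bordism groups of closed manifolds with $\xi$-structures. Sending a framed manifold to the base point of $B$ defines a homomorphism of $\pi_*^s$-modules
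\[
      \iota:\pi^s_*\rightarrow\Omega_*(\xi).
\]
\end{dfn}

Let $V^\circ\subset V$ be the complement of the fixed point set. The natural map $V^\circ/U(1)\rightarrow B$ is highly connected when $j$ is large. Since $TP$ is trivial, the tangent bundle of $V^\circ/U(1)$ is stably $(E\oplus\C^j)\otimes L$. The bundle associated with $W$ is stably $\C^{m+j}\otimes L$.

We call an equivariant map $f:V^+\rightarrow W^+$ \emph{regular} if no fixed point is mapped to $0$, and $f$ is smooth near $f^{-1}(0)$ and transverse to $0$. Then
\[
     M_f=f^{-1}(0)/U(1)
\]
is a closed $d$-manifold with a $\xi$-structure.

Conversely, let $M$ be a closed $d$-manifold with a $\xi$-structure. For large $j$ and $l$ we can embed $M$ in $V^\circ/U(1)$ so that the structure identifies the normal bundle with the bundle associated with $W$. Let $Q\subset V^\circ$ be the preimage of $M$. Collapsing the complement of an invariant tubular neighborhood of $Q$ gives
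\begin{equation}\label{eq collapse}
      V^+\longrightarrow Q_+\wedge W^+\longrightarrow W^+ .
\end{equation}
The same construction turns bordisms into homotopies. Thus we have the transfer homomorphism
\[
      \tau:\Omega_d(\xi)\rightarrow\pi^w_{U(1)}(P;I).
\]

\begin{lem}\label{lem transfer}
If $f$ is regular, then $[f]=\tau[M_f]$. If $w\geq b+2$, then $\tau$ is injective.
\end{lem}

\begin{proof}
Push the complement of a small ball around $0\in W$ to $\infty$. This deforms a regular map to the map (\ref{eq collapse}) for its zero set, which proves the first statement.

Suppose that $w\geq b+2$, and take an equivariant homotopy between two regular maps. On the fixed point sets it is a map
\[
     [0,1]\times(P\times\R^l)^+\rightarrow(\R^{l+w})^+ .
\]
Since $1+b+l<l+w$, a small perturbation relative to the two ends makes this map miss $0$. Extend the perturbation equivariantly. The zero set of the homotopy now lies where the action is free, so a further equivariant perturbation makes the homotopy transverse to $0$. The quotient of the zero set is a bordism of $\xi$-structures.
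\end{proof}

\subsection{Cells of the torus}

Up to a shift of degree, $\Omega_*(\xi)$ is the homotopy of the Thom spectrum of $-\xi$. This spectrum is an iterated mapping cone with one cone for each cell of $B$, and $\iota$ is the inclusion of the bottom sphere. We will find which classes are killed by the cones of dimension at most four.

We use the following description of $\pi_3^s$.

\begin{fact}[\cite{Adams,APS,Toda}]\label{fact e}
There is an isomorphism $\pi_3^s\cong\Z/24$ with the following property. Suppose that a framed 3-manifold $M$ bounds a compact spin 4-manifold $A$, compatibly with the spin structure of the framing. Then $[M]$ corresponds to $\frac12\left<p_1(A,M),[A,M]\right>$, where $p_1(A,M)$ is the Pontryagin class relative to the framing. The element $\eta^3$ corresponds to $12$. Moreover $2\eta=0$ and $\eta^4=0$.
\end{fact}

The square of a class in $H^2(P;\Z)$ is divisible by $2$. Hence $\ch_2(I)=\frac12c_1(I)^2-c_2(I)$ is integral. Let $\delta(I)\geq0$ be the greatest common divisor of $k$, the values of $c_1(I)$ on $H_2(P;\Z)$ and the values of $\ch_2(I)$ on $H_4(P;\Z)$. We have
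\begin{equation}\label{eq classes}
  \begin{split}
     w_2(\xi)&=c_1(I)+ku \bmod 2,\\
     \tfrac12p_1(\xi)&=\ch_2(\xi)=\ch_2(I)+c_1(I)u+\tfrac k2u^2 .
  \end{split}
\end{equation}

\begin{prop}\label{prop cells}
\begin{enumerate}
\item If $k$ is odd or $c_1(I)\not\equiv0\bmod2$, then $\iota(\eta^r)=0$ for all $r\geq1$.
\item Suppose that $k$ is even and $c_1(I)\equiv0\bmod2$. Then $\iota(\eta)\neq0$ and $\iota(\eta^2)\neq0$. The kernel of $\iota$ on $\pi_3^s=\Z/24$ is generated by $\delta(I)$. In particular, $\iota(\eta^3)\neq0$ if and only if $\delta(I)\equiv0\bmod8$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $H_2(B;\Z)$ is generated by 2-tori in $P$ and by $\CP^1$. By (\ref{eq classes}), there is a map $g:F\rightarrow B$ with $F=T^2$ or $S^2$ such that $\left<g^*w_2(\xi),[F]\right>\neq0$. We may suppose that $g$ sends a disk to the base point. Let $F^\circ$ be the complement of the interior of this disk.

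Fix a stable framing of $F$ and a trivialization of $g^*\xi$ on $F^\circ$. Together they give a $\xi$-structure on $F^\circ$. The resulting framing of the circle $\partial F^\circ$ is the restriction of the framing of $F$, changed by the clutching function of $g^*\xi$. The restriction is null-bordant, and the clutching function is the generator of $\pi_1(SO)$. Hence $\partial F^\circ$ represents $\eta$, and $\iota(\eta)=0$. Since $\iota$ is $\pi_*^s$-linear, $\iota(\eta^r)=0$ for all $r\geq1$.

(2) By (\ref{eq classes}) we can choose a spin structure on $\xi$. It defines a homomorphism $\Omega_*(\xi)\rightarrow\Omega^{spin}_*$, whose composition with $\iota$ is the forgetful map. The classes $\eta$ and $\eta^2$ are non-zero in spin bordism. Hence $\iota(\eta)\neq0$ and $\iota(\eta^2)\neq0$.

Let $M$ be a framed 3-manifold with $\iota[M]=0$. Then $M$ bounds a compact 4-manifold $A$ with a $\xi$-structure, whose map $g:A\rightarrow B$ sends $M$ to the base point. The manifold $A$ is spin and $p_1(A,M)=g^*p_1(\xi)$. By Fact \ref{fact e},
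\begin{equation}\label{eq boundary}
     [M]=\left<\ch_2(\xi),z\right>\bmod24,\qquad z=g_*[A,M]\in H_4(B;\Z).
\end{equation}
Write
\[
     z=z_4+z_2\times[\CP^1]+z_0[\CP^2]
\]
with $z_4\in H_4(P;\Z)$, $z_2\in H_2(P;\Z)$ and $z_0\in\Z$. We have $z_0=\left<(g^*u)^2,[A,M]\right>$. This is even by Wu's formula, because $A$ is spin. By (\ref{eq classes}),
\[
    \left<\ch_2(\xi),z\right>
      =\left<\ch_2(I),z_4\right>+\left<c_1(I),z_2\right>+k\,\frac{z_0}2,
\]
which is a multiple of $\delta(I)$.

For the opposite inclusion, consider maps $g:F\rightarrow B$ of three kinds:
\begin{itemize}
\item $F=T^4$, mapped onto a coordinate subtorus of $P$;
\item $F=T^2\times S^2$, mapped onto the product of a coordinate subtorus and $\CP^1$;
\item $F=S^2\times S^2$, mapped to $\CP^\infty$ so that $g^*u$ is the sum of the two standard generators of $H^2(F;\Z)$.
\end{itemize}
Make $g$ constant on a ball, and let $F^\circ$ be the complement of the interior of the ball. Then $F^\circ$ has the homotopy type of a complex of dimension at most $3$. Since $BSpin$ is 3-connected, both $TF^\circ$ and $g^*\xi|_{F^\circ}$ are stably trivial. Thus $F^\circ$ has a $\xi$-structure, and the framed sphere $\partial F^\circ$ lies in the kernel of $\iota$. By (\ref{eq boundary}), its class is
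\[
     \left<\ch_2(I),g_*[T^4]\right>,\qquad
     \pm\left<c_1(I),g_*[T^2]\right>,\qquad k
\]
in the three cases. The coordinate subtori generate $H_*(P;\Z)$, so $\delta(I)$ belongs to the kernel.

Lastly, $12$ lies in the subgroup of $\Z/24$ generated by $\delta(I)$ if and only if $\delta(I)$ is not divisible by $8$.
\end{proof}

\begin{rem}\label{rem twelve}
Let $P$ be a point and $k=12$, as in the example of Remark \ref{rem Bauer}. Then $\xi=12L$, and on $S^2\times S^2$ we have $\left<g^*p_1(\xi),[S^2\times S^2]\right>=24$. Hence the punctured $S^2\times S^2$ is a null-bordism for $12=\eta^3$.
\end{rem}

\subsection{Smash product}

For $i=1,\dots,n$, let $(P_i,I_i,w_i)$ be as above, with $I_i$ of rank $k_i$. Put
\[
    P=P_1\times\dots\times P_n,\qquad I=I_1+\dots+I_n,\qquad w=w_1+\dots+w_n,
\]
where each $I_i$ is pulled back to $P$. The smash product of classes in the groups $\pi^{w_i}_{U(1)}(P_i;I_i)$ lies in $\pi^w_{U(1)}(P;I)$.

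\begin{prop}\label{prop smash}
Let $n\geq2$. Suppose that $f_i:V_i^+\rightarrow W_i^+$ is a regular map and that $M_{f_i}$ is zero dimensional and consists of $s_i$ points. Then
\[
    [f_1\wedge\dots\wedge f_n]
     =\tau\iota\Big(s_1\cdots s_n\,(k_2+1)\cdots(k_n+1)\,\eta^{n-1}\Big).
\]
\end{prop}

\begin{proof}
The smash product is regular. Its zero set has $s_1\cdots s_n$ components of the form $Q_1\times\dots\times Q_n$, where $Q_i$ is a free orbit in $V_i$. By Lemma \ref{lem transfer}, it is enough to compute the class of the quotient of one component. Since $2\eta=0$, we may ignore signs.

First we forget the action and regard $Q_i$ as a framed circle. It lies in one fiber of $V_i$, so $TV_i|_{Q_i}$ has a constant trivialization. The derivative of $f_i$ gives an equivariant isomorphism
\[
     TQ_i\oplus W_i\cong TV_i|_{Q_i}.
\]
Its value at $t\cdot x$ is obtained from its value at $x$ by letting $t\in U(1)$ act on both sides. The action preserves the invariant vector field of $Q_i$. It is multiplication by $t$ on the complex parts of $W_i$ and $TV_i$, and the complex dimensions of these parts differ by $k_i$. Hence the framing differs from the invariant framing of the circle by $k_i$ times the generator of $\pi_1(SO)$. The invariant framing represents $\eta$, and a change by the generator adds $\eta$. Therefore
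\[
      [Q_i]=(k_i+1)\eta\in\pi_1^s .
\]

Now fix $x_1\in Q_1$ and put $Q'=Q_2\times\dots\times Q_n$. The slice $\{x_1\}\times Q'$ identifies $(Q_1\times Q')/U(1)$ with $Q'$ and trivializes the circle bundle over it. The map to $P$ is constant. Thus the $\xi$-structure comes from a framing of $Q'$.

The normal framing of $Q_1\times Q'$ is the product of the normal framings of the factors. Along the slice, the generator of the diagonal action can be deformed to the generator of the action on $Q_1$ through vector fields transverse to the slice. It follows that the framing of $Q'$ is, up to sign, the product of the framings of $Q_2,\dots,Q_n$. Hence the class of the component is $\iota([Q_2]\cdots[Q_n])$.
\end{proof}

\subsection{Nilpotence}

We recall the smash nilpotence theorem of Devinatz, Hopkins and Smith.

\begin{fact}[{\cite[Theorem 1]{DHS}}]\label{fact DHS}
Let $v$ be a map from a finite spectrum to a spectrum. If $\id_{MU}\wedge v$ is null-homotopic, then some smash power of $v$ is null-homotopic.
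\end{fact}

We say that a class has \emph{dimension at most $D$} if it is of the form $\tau[M]$ for some $(P,I,w)$ and some $M$ with $\dim M\leq D$.

\begin{lem}\label{lem noneq}
For each $D\geq0$ there is an integer $r$ such that the smash product of any $r$ classes of dimension at most $D$ becomes zero after we forget the $U(1)$-action.
\end{lem}

\begin{proof}
Let $y=\tau[M]$ with $\dim M=d\leq D$. Without the action, $y$ is a stable map $T\rightarrow S^0$, where $T$ is the Thom spectrum of $I$ desuspended $w$ times. The spectrum $T$ is finite, and its cells have dimension at most $b+2k-w=d+1$.

Let $Q\rightarrow M$ be the circle bundle in (\ref{eq collapse}). Under the Thom isomorphism and Poincar\'e duality, the class in $H^0(T;\Q)$ defined by $y$ corresponds to the image of $[Q]$ in $H_{d+1}(P;\Q)$. This image is zero, because $Q\rightarrow P$ factors through $M$. Rational stable cohomotopy is rational cohomology, so $y$ has finite order.

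By the Thom isomorphism, $MU^*(T)$ is a shift of $MU^*(P)$, which is torsion free. Hence the composition $T\rightarrow S^0\rightarrow MU$ is zero, and $y$ lifts to the fiber $C$ of the unit $S^0\rightarrow MU$. The spectrum $C$ has finitely many cells in each dimension and is bounded below. By cellular approximation, $y$ factors through
\[
      v:C^{(D+1)}\rightarrow C\rightarrow S^0,
\]
where $C^{(D+1)}$ is the $(D+1)$-skeleton. This is a finite spectrum, and $v$ depends only on $D$.

The map $MU\wedge C\rightarrow MU$ is zero, since $MU\rightarrow MU\wedge MU$ has a left inverse. By Fact \ref{fact DHS}, $v^{\wedge r}=0$ for some $r$. A smash product of $r$ classes of dimension at most $D$ factors through $v^{\wedge r}$.
\end{proof}

\begin{lem}\label{lem eq}
Let $x$ be a class of dimension at most $D$. Let $y_0,\dots,y_D$ be equivariant classes which become zero after we forget the action. Then $x\wedge y_0\wedge\dots\wedge y_D=0$.
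\end{lem}

\begin{proof}
Write $x=\tau[M]$. By (\ref{eq collapse}) it is enough to show that $p\wedge y_0\wedge\dots\wedge y_D=0$, where $p:Q_+\rightarrow S^0$ is the projection.

For a pointed $U(1)$-space $A$, the shearing map identifies $U(1)_+\wedge A$ with the same space with $U(1)$ acting only on the first factor. This is natural in $A$. Therefore
\begin{equation}\label{eq shear}
     \id_{U(1)_+}\wedge y_a=0\qquad(0\leq a\leq D)
\end{equation}
as equivariant stable maps.

Triangulate $M$. Let $Q^a$ be the preimage of the $a$-skeleton and let $p_a$ be the restriction of $p$ to $Q^a_+$. We show by induction that $p_a\wedge y_0\wedge\dots\wedge y_a=0$. For $a=0$ this follows from (\ref{eq shear}).

Suppose that it holds for $a-1$. Then $p_a\wedge y_0\wedge\dots\wedge y_{a-1}$ factors through a map $h$ defined on the smash product of $Q^a/Q^{a-1}$ and the domains of $y_0,\dots,y_{a-1}$. The space $Q^a/Q^{a-1}$ is a wedge of copies of $U(1)_+\wedge S^a$. Hence $h\wedge y_a=(h\wedge\id)\circ(\id\wedge y_a)$ is zero by (\ref{eq shear}). This completes the induction, and the case $a=D$ is the lemma.
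\end{proof}

\section{Bauer-Furuta invariant}

\subsection{Finite dimensional approximation}

Let $\bD_{\fc}$ be the family of Dirac operators on $X$ parametrized by $\Pic(X)$. A finite dimensional approximation of the Seiberg-Witten map defines
\[
      \Psi_{X,\fc}\in\pi^{b^+(X)}_{U(1)}(\Pic(X);\Ind\bD_{\fc}).
\]
In the notation of the previous section, $k=k(\fc)$ and $d=d(\fc)$. The class does not depend on the metric or on the self-dual 2-form used to perturb the equations. If $b^+(X)>0$, a generic perturbation has no reducible solution, and then the approximation has no fixed zero. We will need the following standard properties.

\begin{fact}[{\cite{BF,Bauer survey}, \cite[Section 2]{IS}, \cite[Section 3]{IL}}]\label{fact BF}
Suppose that $b^+(X)>0$.
\begin{enumerate}
\item The class $\Psi_{X,\fc}$ is represented by a regular map $f$ with $\dim M_f=d(\fc)$. In particular, $\Psi_{X,\fc}=0$ if $d(\fc)<0$.
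\item If $b^+(X)\geq2$ and $d(\fc)=0$, we can choose $f$ so that the number of points of $M_f$, counted with signs, is $\SW(X,\fc)$.
\item If the Seiberg-Witten equations have no solution for some metric and some perturbation, then $\Psi_{X,\fc}=0$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Bauer}]\label{fact sum}
We have $\Pic(X_1\#X_2)=\Pic(X_1)\times\Pic(X_2)$. The index of the Dirac family of $\fc_1\#\fc_2$ is the sum of the two indices, and
\[
     \Psi_{X_1\#X_2,\fc_1\#\fc_2}=\Psi_{X_1,\fc_1}\wedge\Psi_{X_2,\fc_2}.
\]
\end{fact}

\subsection{Index of the Dirac family}

We identify $H_r(\Pic(X);\Z)$ with $\Lambda^rH^1(X;\Z)$. The following calculation is well known (see \cite{LL,RS}).

\begin{lem}\label{lem index}
As functions on $H_2(\Pic(X);\Z)$ and $H_4(\Pic(X);\Z)$, we have
\[
      c_1(\Ind\bD_{\fc})=\pm c_{\fc},\qquad \ch_2(\Ind\bD_{\fc})=\pm q_X .
\]
\end{lem}

\begin{proof}
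Take a basis $\{\alpha_a\}$ of $H^1(X;\Z)$ and the dual basis $\{t_a\}$ of $H^1(\Pic(X);\Z)$. The Poincar\'e line bundle on $X\times\Pic(X)$ has first Chern class $\theta=\pm\sum_a\alpha_at_a$. By the index theorem for families,
\[
     \ch(\Ind\bD_{\fc})=\int_Xe^{\theta}e^{c_1(\fc)/2}\hat A(X).
\]
The component of degree two is $\int_X\frac12\theta^2\cdot\frac12c_1(\fc)$, and the component of degree four is $\int_X\frac1{24}\theta^4$. Since
\[
     \frac{\theta^r}{r!}=\pm\sum_{a_1<\dots<a_r}\alpha_{a_1}\cdots\alpha_{a_r}t_{a_1}\cdots t_{a_r},
\]
we obtain the statement.
\end{proof}

\subsection{Symplectic 4-manifolds}

The next lemma is Taubes' argument for the simple type property \cite{Taubes}. We repeat it to check that it uses only the existence of solutions.

\begin{lem}\label{lem symp}
Let $X$ be a closed symplectic 4-manifold with $b^+(X)\geq2$. If $d(\fc)\neq0$, then $\Psi_{X,\fc}=0$.
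\end{lem}

\begin{proof}
By Fact \ref{fact BF} (1) we may suppose that $d(\fc)>0$. Write $X$ as a blow-up of a minimal symplectic manifold $X_0$. The virtual dimension of the induced spin-c structure on $X_0$ is at least $d(\fc)$. By Fact \ref{fact sum}, we may therefore suppose that $X$ is minimal.

Let $K$ be the canonical class, and let $e\in H^2(X;\Z)$ be the difference between $\fc$ and the canonical spin-c structure. Then $d(\fc)=-e\cdot(K-e)$, and the conjugate of $\fc$ corresponds to $K-e$.

Assume that $\Psi_{X,\fc}\neq0$. By Fact \ref{fact BF} (3), the equations for $\fc$ have a solution for every metric and every perturbation. By conjugation, the same holds for the conjugate of $\fc$. Fix a generic compatible almost complex structure $J$. Theorem 1.3 of \cite{Taubes} says that if the equations perturbed by arbitrarily large multiples of the symplectic form have solutions, then the corresponding class is zero or is dual to a $J$-holomorphic curve. Hence both $e$ and $K-e$ are non-negative combinations of irreducible $J$-holomorphic curves.

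Let $\Sigma$ be an irreducible curve of geometric genus $g$. Since $J$ is generic, $g-1-K\cdot\Sigma\geq0$. The adjunction formula gives $2g-2\leq\Sigma^2+K\cdot\Sigma$, with equality only if $\Sigma$ is embedded. (See \cite{MS} for both statements.) Thus $\Sigma^2\geq g-1$, and $\Sigma^2<0$ only if $\Sigma$ is an embedded sphere with $\Sigma^2=-1$. This is excluded by minimality. Distinct irreducible curves intersect non-negatively. Therefore $e\cdot(K-e)\geq0$, which contradicts $d(\fc)>0$.
\end{proof}

\section{Proofs of main statements}

\subsection{Proof of Theorem \ref{thm main}}

Put $k_i=k(\fc_i)$ and $I=\Ind\bD_{\fc}$. By Fact \ref{fact BF} (2), Fact \ref{fact sum} and Proposition \ref{prop smash},
\begin{equation}\label{eq formula}
     \Psi_{X,\fc}=\tau\iota(\epsilon\,\eta^{n-1}),\qquad
     \epsilon=\prod_{i=1}^n\SW(X_i,\fc_i)\prod_{i=2}^n(k_i+1)\in\Z/2 .
\end{equation}
If $n\geq5$, this is zero because $\eta^4=0$. It is also zero if some $\SW(X_i,\fc_i)$ is even. If some $k_i$ is odd, we can order the summands so that $i\geq2$, and again $\epsilon=0$.

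Suppose from now on that $n\leq4$, every $\SW(X_i,\fc_i)$ is odd and every $k_i$ is even. Then $\epsilon=1$, and the rank $\sum_ik_i$ of $I$ is even. The classes $c_1(I)$ and $\ch_2(I)$ are the sums of the corresponding classes pulled back from the factors $\Pic(X_i)$. By Lemma \ref{lem index},
\begin{itemize}
\item $c_1(I)\equiv0\bmod2$ if and only if $c_{\fc_i}\equiv0\bmod2$ for every $i$;
\item $\delta(I)\equiv0\bmod8$ if and only if (B) holds.
\end{itemize}
Hence Proposition \ref{prop cells} shows that for $n=2,3$ we have $\iota(\eta^{n-1})\neq0$ if and only if (A) holds, and that $\iota(\eta^3)\neq0$ if and only if both (A) and (B) hold.

By (\ref{eq formula}), the conditions are necessary for $\Psi_{X,\fc}\neq0$. If $b^+(X)\geq b_1(X)+2$, then $\tau$ is injective by Lemma \ref{lem transfer}, and the conditions are sufficient. \qed

\medskip

Corollary \ref{cor Xu} is the case $n=4$, $X_4=T^4$, in which (B) fails.

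\subsection{Proof of Theorem \ref{thm symp}}

The first statement follows from Lemma \ref{lem symp} and Fact \ref{fact sum}. Every spin-c structure on a connected sum is a sum of spin-c structures on the summands. Under the hypothesis of the second statement, the first statement and Theorem \ref{thm main} show that the invariant of $X_1\#\cdots\#X_n$ is zero for every spin-c structure. By Fact \ref{fact sum}, the same is true after we add $Z$. \qed

\subsection{Proof of Theorem \ref{thm nil}}

Take $r$ as in Lemma \ref{lem noneq} and put
\[
       N(D)=1+(D+1)r .
\]
By Fact \ref{fact BF} (1) and Lemma \ref{lem transfer}, each $\Psi_{X_i,\fc_i}$ is zero or has dimension at most $D$. Put $x=\Psi_{X_1,\fc_1}$. Divide the next $(D+1)r$ classes into $D+1$ groups of $r$ classes, and let $y_0,\dots,y_D$ be the smash products of the groups. By Lemma \ref{lem noneq}, each $y_a$ becomes zero after we forget the action. By Lemma \ref{lem eq}, $x\wedge y_0\wedge\dots\wedge y_D=0$. Fact \ref{fact sum} now gives the first statement.

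For the second statement, fix a metric and a perturbation on $X$. Only finitely many spin-c structures with $d(\fc)\geq0$ admit a solution. By Fact \ref{fact BF}, there is therefore a number $D$ such that $\Psi_{X,\fc}=0$ whenever $d(\fc)>D$. The invariant of the sum of $n\geq N(D)$ copies of $X$ is then zero for every spin-c structure. \qed

\subsection{Proof of Corollary \ref{cor Yamabe}}

We follow \cite{IL}. Put $X=X_1\#\cdots\#X_4$. We have $k(\fc_i)=\chi(\mathcal O_{X_i})\geq0$. Since $\sum_ic_1^2(X_i)>0$, one summand is of general type and has $\chi(\mathcal O)>0$. Hence $\sum_ik(\fc_i)\geq8$ by (B), and $b^+(X)-b_1(X)=2\sum_ik(\fc_i)-4\geq2$.

Conditions (A) and (B) are preserved when we replace any $\fc_i$ by its conjugate. By Theorem \ref{thm main} and Fact \ref{fact BF} (3), each class $a=\sum_i\pm c_1(X_i)$ admits a solution of the Seiberg-Witten equations for every metric $g$ on $X$. This implies
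\[
      \int_Xs_g^2\,d\mu_g\geq32\pi^2(a^+)^2,
\]
where $s_g$ is the scalar curvature and $a^+$ is the self-dual part of $a$ (\cite[Section 2]{IL}). The average of $(a^+)^2$ over all signs is $\sum_i(c_1(X_i)^+)^2$, which is at least $\sum_ic_1^2(X_i)$. Thus
\[
     \mathcal I_s(X):=\inf_g\int_Xs_g^2\,d\mu_g\geq32\pi^2\sum_ic_1^2(X_i).
\]
On the other hand, $\mathcal I_s$ is subadditive under connected sums \cite{Kobayashi,IL}, and $\mathcal I_s(X_i)=32\pi^2c_1^2(X_i)$ by \cite{LeBrun}. Hence equality holds. When $\mathcal I_s(X)>0$ we have $\mathcal Y(X)=-\sqrt{\mathcal I_s(X)}$ (see \cite{IL}), and the corollary follows. \qed

\begin{rem}
Let each of $X_1,X_2,X_3$ be a double plane branched along a smooth octic, so that $b_1=0$, $\chi(\mathcal O)=4$ and $c_1^2=2$. Let $X_4$ be a minimal elliptic surface with a section and $\chi(\mathcal O)=4$ over a curve of any positive genus. All classes in $H^1(X_4;\Z)$ come from the base curve, and the canonical class is zero on the fiber. Hence $q_{X_4}=0$ and $c_{\fc_4}=0$. Conditions (A) and (B) hold, and the connected sum has Yamabe invariant $-8\sqrt3\,\pi$.
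\end{rem}

\begin{thebibliography}{99}

\bibitem{Adams}
J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{APS}
M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.

\bibitem{Bauer}
S. Bauer, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants. II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem{Bauer survey}
S. Bauer, \emph{Refined Seiberg-Witten invariants}, in Different faces of geometry, Kluwer/Plenum, 2004, 1--46.

\bibitem{BF}
S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants. I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem{DHS}
E. S. Devinatz, M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory. I}, Ann. of Math. \textbf{128} (1988), 207--241.

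\bibitem{FK}
M. Furuta and Y. Kametani, \emph{Equivariant maps between sphere bundles over tori and $KO$-degree}, preprint, 2005.

\bibitem{FKM}
M. Furuta, Y. Kametani and N. Minami, \emph{Nilpotency of the Bauer-Furuta stable homotopy Seiberg-Witten invariants}, Geom. Topol. Monogr. \textbf{10} (2007), 147--154.

\bibitem{IL}
M. Ishida and C. LeBrun, \emph{Curvature, connected sums, and Seiberg-Witten theory}, Comm. Anal. Geom. \textbf{11} (2003), 809--836.

\bibitem{IS}
M. Ishida and H. Sasahira, \emph{Stable cohomotopy Seiberg-Witten invariants of connected sums of four-manifolds with positive first Betti number}, arXiv:0804.3452.

\bibitem{Kobayashi}
O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{LeBrun}
C. LeBrun, \emph{Kodaira dimension and the Yamabe problem}, Comm. Anal. Geom. \textbf{7} (1999), 133--156.

\bibitem{LL}
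T. J. Li and A. Liu, \emph{General wall crossing formula}, Math. Res. Lett. \textbf{2} (1995), 797--810.

\bibitem{MS}
D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MP}
R. B. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. \textbf{46} (1997), 99--180.

\bibitem{RS}
D. Ruberman and S. Strle, \emph{Mod 2 Seiberg-Witten invariants of homology tori}, Math. Res. Lett. \textbf{7} (2000), 789--799.

\bibitem{Sasahira spin}
H. Sasahira, \emph{Spin structures on Seiberg-Witten moduli spaces}, J. Math. Sci. Univ. Tokyo \textbf{13} (2006), 347--363.

\bibitem{Sasahira}
H. Sasahira, \emph{Gluing formula for the stable cohomotopy version of Seiberg-Witten invariants along 3-manifolds with $b_1>0$}, arXiv preprint, 2014.

\bibitem{Taubes}
C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

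\bibitem{Toda}
H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.

\bibitem{Xu}
M. Xu, \emph{The Bauer-Furuta invariant and a cohomotopy refined Ruberman invariant}, Ph.D. thesis, Stony Brook University, 2004.

\end{thebibliography}

\end{document}
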